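\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\w}[1]{\widetilde{#1}}

\begin{document}

\title{A Short Proof of Generic Functoriality for General Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Asgari and Shahidi on the transfer of generic
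cuspidal representations from quasi-split general spin groups to $\GL(2n)$. The transfer is
constructed without stability of $\gamma$-factors, and its isobaric summands are determined
without Rankin--Selberg integrals for these groups. As in the original proof, surjectivity is
quoted from the theory of descent.
\end{abstract}

\maketitle

\section{Introduction}

In this article we reprove the main theorem of Asgari and Shahidi \cite[Theorem 5.16]{AS2}.
It says that a globally generic cuspidal representation $\pi$ of a quasi-split group
$\GSpin(2n+1)$ or $\GSpin(2n)$ over a number field has a unique transfer $\Pi$ to $\GL(2n)$,
and that the representations so obtained are the isobaric sums
\[ \Pi=\Pi_1\boxplus\cdots\boxplus\Pi_t \]
of distinct unitary cuspidal representations, all symplectic in the odd case and all
orthogonal in the even case, relative to the central character of $\pi$
(cf.\ Theorem \ref{main}).

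The existing proof depends on two long pieces of analysis. The construction of $\Pi$ uses
the stability of $\gamma$-factors, proved through the asymptotics of Bessel functions
\cite{AS1,CPSS1}. The description of $\Pi$ uses Rankin--Selberg integrals for
$\GSpin\times\GL$, developed in \cite{AS2} and in full in \cite{ACS}, together with the
holomorphy of twisted symmetric and exterior square $L$-functions for $\Re(s)>1$.
We use none of these results.

Our first step is the weak transfer, for split and non-split groups at once
(cf.\ Theorem \ref{weak}). We follow Cogdell, Kim, Piatetski-Shapiro and Shahidi
\cite{CKPSS1,CKPSS2} in combining the converse theorem with the Langlands--Shahidi method
and a highly ramified twist. At a bad place the converse theorem then sees only a central
character and one $\gamma$-factor, which is a monomial $cq^{-fs}$. Stability serves to compute
this monomial. But its value does not matter, because \emph{every} monomial with $f$ large
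comes from a principal series with the required central character. To make $f$ large we
construct $\Pi\boxplus\chi\boxplus\chi^{-1}$ on $\GL(2n+2)$, with $\chi$ highly ramified.
Comparing two choices of $\chi$ removes the extra summands.

Our second step shows that the summands of $\Pi$ are unitary (cf.\ Proposition \ref{nopole}).
If they were not, an Eisenstein series induced from $\tau|\det|^s\otimes\pi$ would have a pole
at some $s_0>1$. Inducing the residue again gives a pole at $s_0+1$, then one at $s_0+2$, and
so on. At a fixed unramified place the $r$-th residue has a string of exponents whose sum grows
like $r^2$, whereas unitarity allows only linear growth (cf.\ Lemma \ref{bound}).

Our last step decides whether a summand $\tau$ is symplectic or orthogonal
(cf.\ Proposition \ref{sign}). We induce the residue at $s=1$ once more. The new Eisenstein
series is holomorphic at $s=0$, and this forces the original intertwining operator to be $-1$
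at $s=0$. On Whittaker coefficients that sign is the parity of the order of a product of two
$L$-functions, and the parity determines the type of $\tau$.

Several of the ideas have a history. The use of local unitarity of residues to exclude poles is
due to H.~Kim \cite{K1,K2}, whose work is the closest precedent for the second step. Over
function fields, where the Ramanujan conjecture for $\GL(m)$ is known, see also \cite{Lo,dC}.
Bounds like Lemma \ref{bound} can be extracted from the classification of the spherical unitary
dual \cite{BM,MT}. We give a direct proof from Springer's formula for the square of the longest
element of a Hecke algebra, which Brouwer \cite{Br} used in a similar way for finite buildings.
Iterated residues of the kind we take appear in \cite{MW1,JLZ}. The relation between the sign of
an intertwining operator at $0$ and poles of $L$-functions goes back to Keys and Shahidi
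\cite{KeS}; see also \cite{LR}. We use it in the opposite direction, computing the sign first.
We have not seen elsewhere the auxiliary summands, the growth argument, or this computation of
the sign. For split groups the weak transfer also follows from the generalized doubling method
\cite{CFK}, which is much longer but does not require $\pi$ to be generic.

The global results we quote for the construction and description of $\Pi$ are the converse
theorem, the general theorems of the Langlands--Shahidi method, Langlands' theory of Eisenstein
series, and standard facts about $\GL(m)$. Each is stated where it enters. The remaining assertion,
that every isobaric sum of the above form occurs, is the descent theorem of Hundley and Sayag
\cite{HS} and of Ginzburg, Rallis and Soudry \cite{GRS}. Descent is quoted in \cite{AS2} as well,
and we offer no simplification of it. The printed statement in \cite{AS2} needs three small
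corrections, which are explained in Remark \ref{corrections}.

\tableofcontents

\section{The Preliminaries}\label{prelim}

Let $k$ be a number field with ad\`ele ring $\A$, and fix a nontrivial character $\psi$ of
$k\backslash\A$. We write $\nu$ for $|\cdot|$ or $|\det|$, locally and globally. Induction is
normalized. The letter $T$ denotes a sufficiently large finite set of places, containing the
archimedean ones, and $L^T$ is the Euler product over $v\notin T$.

\subsection{The groups}
In the \emph{odd case} $\G(n)$ is the split group $\GSpin(2n+1)$ with $n\ge1$, and we put
$\mu=1$. In the \emph{even case} $\G(n)$ is the quasi-split form of $\GSpin(2n)$, $n\ge2$, attached
to an id\`ele class character $\mu$ with $\mu^2=1$; it is split exactly when $\mu=1$.

We refer to \cite[\S2]{AS1} and \cite[\S4]{HS} for the following structure. The group $\G(n)$
is an extension of a special orthogonal group by a central $\GL(1)$, and ``central character''
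refers to this $\GL(1)$. The spinor norm $\G(n)\to\GL(1)$ restricts to squaring on it. The group
$\G(n+m)$ has a self-associate maximal parabolic subgroup with Levi factor $\GL(m)\times\G(n)$.
If $\pi$ has central character $\omega$, the nontrivial Weyl element sends $\tau\otimes\pi$ to
$(\w\tau\otimes\omega)\otimes\pi'$, where $\pi'$ is $\pi$ or its outer conjugate.

The dual group is $\GSp(2n,\C)$ or $\GSO(2n,\C)$. Its standard representation extends to
\[ \iota:{}^L\G(n)\longrightarrow\GL(2n,\C), \]
where Galois elements on which $\mu=-1$ exchange the two middle basis vectors. We put
\[ (R,R')=\begin{cases}(\sym^2,\wedge^2)&\text{in the odd case,}\\
(\wedge^2,\sym^2)&\text{in the even case.}\end{cases} \]

\subsection{Transfers}
Throughout, $\pi$ is an irreducible, unitary, globally generic, cuspidal representation of
$\G(n,\A)$ with central character $\omega$. Let $S_0$ be the set of finite places where $\pi$,
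$\mu$ or $\psi$ is ramified. For $v\notin S_0$, archimedean or not, let $\Phi_v$ be the composite
of the Langlands parameter of $\pi_v$ with $\iota$. Its similitude character is $\omega_v$, so
\begin{equation}\label{det}
\det\Phi_v=\omega_v^n\mu_v .
\end{equation}
An automorphic representation $\Pi$ of $\GL(2n,\A)$ is a \emph{transfer} of $\pi$ if $\Pi_v$ has
parameter $\Phi_v$ for all $v\notin S_0$. It is a \emph{weak transfer} if this holds for almost
all $v$. Twisting $\pi$ by a character $\kappa$ of the spinor norm replaces $\omega$ by
$\omega\kappa^2$ and $\Phi_v$ by $\Phi_v\otimes\kappa_v$.

\subsection{General linear groups}
Let $\tau$ and $\sigma$ be unitary cuspidal representations of general linear groups, with $\tau$
on $\GL(m,\A)$. We use the following facts.
\begin{itemize}
\item[(G1)] An automorphic representation of $\GL(N,\A)$ is a subquotient of some
$\Ind(\sigma_1\nu^{z_1}\otimes\cdots\otimes\sigma_t\nu^{z_t})$ with $\sigma_i$ unitary cuspidal
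and $z_i\in\R$ \cite{L2}. The multiset $\{\sigma_i\nu^{z_i}\}$, its \emph{cuspidal support}, is
determined by almost all local components \cite{JS1}. If all $z_i=0$, the induced representation
is irreducible, and it is written $\sigma_1\boxplus\cdots\boxplus\sigma_t$.
\item[(G2)] $L^T(s,\tau\times\w\sigma)$ is holomorphic and nonzero for $\Re(s)>1$. At $s=1$ it
has a simple pole if $\tau\cong\sigma$, and is holomorphic and nonzero otherwise \cite{JS1,Sh1}.
\item[(G3)] The Satake parameters of an unramified $\tau_v$ have absolute values between
$q_v^{-\theta}$ and $q_v^{\theta}$, where $\theta=\frac12-\frac1{m^2+1}$ \cite{LRS}.
\item[(G4)] The functions $L^T(s,\tau,R\otimes\omega^{-1})$ and $L^T(s,\tau,R'\otimes\omega^{-1})$
are meromorphic, and neither vanishes at $s=1$ \cite{Sh5}. Their product is
$L^T(s,\tau\times\tau\omega^{-1})$. By (G3) both converge absolutely for $\Re(s)\ge2$.
\end{itemize}

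\section{Weak Transfer without Stability}\label{weak-sec}

The goal of this section is the following result.

\begin{thm}\label{weak}
Let $S\supset S_0$ be a nonempty finite set of finite places. There are unitary cuspidal
representations $\sigma_i$ of $\GL(n_i,\A)$ with $\sum n_i=2n$, real numbers $z_i$, and unitary
id\`ele class characters $\chi_1,\chi_2$, such that
\begin{equation}\label{big}
\Ind(\sigma_1\nu^{z_1}\otimes\cdots\otimes\sigma_t\nu^{z_t}\otimes\chi_1\otimes\chi_2)
\end{equation}
has an irreducible subquotient with parameter $\Phi_v\oplus\chi_{1,v}\oplus\chi_{2,v}$ at every
$v\notin S$.
\end{thm}

\subsection{The analytic input}
A completed $L$-function is called \emph{nice} if it and its dual are entire and bounded in
vertical strips, and satisfy the functional equation $L(s)=\epsilon(s)\w L(1-s)$.

\begin{thm}[{Cogdell and Piatetski-Shapiro \cite{CPS}; see \cite[\S2]{CPSS2}}]\label{converse}
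Let $\Sigma$ be an irreducible admissible representation of $\GL(N,\A)$ with automorphic central
character, whose Euler product converges in a right half plane. Let $S$ be a finite set of finite
places. Suppose that $L(s,\tau\times\Sigma)$ is nice for every $m<N$ and every cuspidal $\tau$ on
$\GL(m,\A)$ that is unramified at $S$. Then $\Sigma$ agrees outside $S$ with an automorphic
representation.
\end{thm}

The Langlands--Shahidi method \cite{Sh3} defines $\gamma$-, $L$- and $\epsilon$-factors for
$\tau_v\times\pi_v$, for generic $\tau_v$ of any rank $m$. We need four of its general theorems.
\begin{itemize}
\item[(L1)] For $v\notin S_0$ the factors equal those of $\tau_v\times\Pi_v$, where $\Pi_v$ has
parameter $\Phi_v$. For archimedean $v$ this is \cite{Sh2}. For finite $v$, $\pi_v$ is a twist of
an unramified representation of a special orthogonal group; see \cite{CKPSS2,CPSS2}.
\item[(L2)] If $\tau_v=\Ind(\eta_v\nu^{b_1}\otimes\cdots\otimes\eta_v\nu^{b_m})$ for a character
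$\eta_v$, then \cite{Sh3,Sh4}
\[ \gamma(s,\tau_v\times\pi_v,\psi_v)=\prod_i\gamma(s+b_i,\eta_v\times\pi_v,\psi_v). \]
\item[(L3)] If $v$ is finite and $\eta_v$ is sufficiently ramified, then $L(s,\eta_v\times\pi_v)$
and its dual are $1$ \cite{Sh6}. Hence $\gamma(s,\eta_v\times\pi_v,\psi_v)$ is a monomial in
$q_v^{-s}$.
\item[(L4)] Let $S$ be a nonempty finite set of finite places, and $\eta$ an id\`ele class
character that is sufficiently ramified at $S$. Then $L(s,\tau\eta\times\pi)$ is nice for every
cuspidal $\tau$ unramified at $S$. The functional equation is \cite[Theorem 7.7]{Sh3},
boundedness is \cite{GS}, and holomorphy is \cite[Proposition 2.1]{KS}. The local hypothesis on
normalized intertwining operators in the last two references is known for our groups
\cite{K3,KK,WK}.
\end{itemize}

\subsection{Matching one $\gamma$-factor}

\begin{lem}\label{monomial}
Let $v$ be finite, let $N\ge3$, and let $\vartheta$ be a character of $k_v^\times$. For every
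sufficiently large integer $f$ and every $c\in\C^\times$, there are ramified characters
$\xi_1,\dots,\xi_N$ of $k_v^\times$, not necessarily unitary, with
\[ \prod_i\xi_i=\vartheta,\qquad \prod_i\gamma(s,\xi_i,\psi_v)=c\,q_v^{-fs}. \]
\end{lem}

\begin{proof}
If $\xi$ has conductor exponent $a(\xi)>0$, then $\gamma(s,\xi,\psi_v)$ is a nonzero constant
times $q_v^{-(a(\xi)+\delta)s}$, where the integer $\delta$ depends only on $\psi_v$. Choose
$\xi_3,\dots,\xi_N$ with conductor exponents $2$ or $3$, so that
$f-N\delta-\sum_{i\ge3}a(\xi_i)$ is an even integer $2b$. For $f$ large we have
$b>\max(3,a(\vartheta))$. Choose $\xi_1$ with $a(\xi_1)=b$ and define $\xi_2$ by
$\prod\xi_i=\vartheta$. Then $a(\xi_2)=b$, so the product of the $\gamma$-factors is a nonzero
multiple of $q_v^{-fs}$. Replacing $\xi_1,\xi_3$ by $\xi_1\nu^z,\xi_3\nu^{-z}$ multiplies it by
$q_v^{-(b-a(\xi_3))z}$, which takes every value in $\C^\times$.
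\end{proof}

\subsection{Proof of Theorem \ref{weak}}
The compact group $\prod_{v\in S}\mathcal O_v^\times$ embeds in the id\`ele class group, so there
are unitary id\`ele class characters with any prescribed ramification at $S$. Fix one, $\eta$,
satisfying (L3) at each $v\in S$ and (L4). Let $\chi$ be another. If $\chi$ is ramified enough at
$S$, then for each $v\in S$ Lemma \ref{monomial} gives ramified characters
$\xi_{1,v},\dots,\xi_{2n+2,v}$ with product $\omega_v^n\mu_v\eta_v^{2n}$ and
\begin{equation}\label{match}
\prod_i\gamma(s,\xi_{i,v},\psi_v)
=\gamma(s,\eta_v\times\pi_v,\psi_v)\,\gamma(s,\chi_v,\psi_v)\,\gamma(s,\chi_v^{-1},\psi_v).
\end{equation}
Indeed, the degree of the monomial on the right grows with $a(\chi_v)$, while the prescribed
product does not depend on $\chi$.

Let $\Sigma=\otimes\Sigma_v$ be the representation of $\GL(2n+2,\A)$ with parameters
\[ (\Phi_v\otimes\eta_v)\oplus\chi_v\oplus\chi_v^{-1}\quad(v\notin S),
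\qquad \bigoplus_i\xi_{i,v}\quad(v\in S). \]
Its central character is $\omega^n\mu\eta^{2n}$ by (\ref{det}), and its Euler product converges in
a right half plane.

Let $\tau$ be cuspidal and unramified at $S$. Put
$\Lambda(s)=\prod_{v\notin S}L(s,\tau_v\eta_v\times\pi_v)$, and let $\w\Lambda(s)$ be the dual
product. The omitted factors are inverses of polynomials in $q_v^{-s}$. So (L4) shows that
$\Lambda$ and $\w\Lambda$ are entire and bounded in vertical strips, and that
\begin{equation}\label{crude}
\Lambda(s)=\prod_{v\notin S}\epsilon(s,\tau_v\eta_v\times\pi_v,\psi_v)
\prod_{v\in S}\gamma(s,\tau_v\eta_v\times\pi_v,\psi_v)\cdot\w\Lambda(1-s).
\end{equation}
For $v\in S$ the $L$-factors of $\tau_v\times\Sigma_v$, of $\tau_v\chi_v^{\pm1}$, and of their
duals are all $1$. Thus (L2) and (\ref{match}) give
\begin{equation}\label{eps}
\epsilon(s,\tau_v\times\Sigma_v,\psi_v)=\gamma(s,\tau_v\eta_v\times\pi_v,\psi_v)\,
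\epsilon(s,\tau_v\chi_v,\psi_v)\,\epsilon(s,\tau_v\chi_v^{-1},\psi_v)
\end{equation}
for $v\in S$, and (L1) gives
\[ L(s,\tau\times\Sigma)=\Lambda(s)\,L(s,\tau\chi)\,L(s,\tau\chi^{-1}), \]
and similarly for the duals. The last two factors are nice, even when $\tau$ is a character, because
$\tau\chi^{\pm1}$ is ramified at $S$. By (\ref{crude}) and (\ref{eps}), $L(s,\tau\times\Sigma)$ is
nice.

Apply Theorem \ref{converse} and twist by $\eta^{-1}$. We obtain an automorphic representation
with parameter $\Phi_v\oplus\chi_{1,v}\oplus\chi_{2,v}$ for all $v\notin S$, where
$\chi_1=\chi\eta^{-1}$ and $\chi_2=\chi^{-1}\eta^{-1}$. Let $C$ be its cuspidal support. Repeat the
construction with some $\chi'\ne\chi^{\pm1}$, obtaining $\chi_1',\chi_2'$ and $C'$. The multisets
$C+\{\chi_1',\chi_2'\}$ and $C'+\{\chi_1,\chi_2\}$ give the same Satake parameters almost
everywhere, so they are equal by (G1). Since $\{\chi_1,\chi_2\}$ and $\{\chi_1',\chi_2'\}$ are
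disjoint, $C$ contains $\{\chi_1,\chi_2\}$. \qed

\section{Eisenstein Series for $\GL(m)\times\G(n)$}\label{eis-sec}

We begin with two local lemmas. We then study the poles of Eisenstein series to the right of
$s=1$ and at $s=1$.

\subsection{Spherical representations}
Let $F$ be a $p$-adic field with uniformizer $\varpi$ and residue field of order $q$. Consider the
split group $\SO(2N+1,F)$ or $\SO(2N,F)$. An unramified character of its diagonal torus is a tuple
$x=(x_1,\dots,x_N)$ of unramified characters of $F^\times$. Let $\rho(x)$ be the spherical
subquotient of $\Ind(x)$. For a root $\alpha$ put $x_\alpha=x\circ\alpha^\vee$. These are the
characters $x_i^{\pm1}x_j^{\pm1}$ with $i\ne j$ and, in the odd case, $x_i^{\pm2}$. The exponent
$e(y)$ of a character $y$ of $F^\times$ is defined by $|y|=\nu^{e(y)}$.

Permuting and inverting the $x_i$ changes $\rho(x)$ at most by an outer automorphism, so it
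preserves unitarity and genericity. The first lemma is well known.

\begin{lem}\label{generic}
If $\rho(x)$ is generic, then $x_\alpha\ne\nu$ for all roots $\alpha$.
\end{lem}

\begin{proof}
Suppose $x_\alpha=\nu$. After conjugating $x$ we may take $\alpha$ simple. Then $\rho(x)$ is a
subquotient of a representation induced from a character of the Levi subgroup with roots
$\pm\alpha$. Such a representation has no Whittaker functional \cite{Ro}.
\end{proof}

\begin{lem}\label{bound}
Let $N\ge3$, and let $\lambda=(1,\dots,1,0,\dots,0)$ be the cocharacter with $l\ge1$ entries equal
to $1$. Suppose that $\rho(x)$ is unitary and that $x_\alpha\ne\nu$ whenever
$\langle\alpha,\lambda\rangle>0$. Then
\[ e(x_1)+\cdots+e(x_l)\le 3l/2 . \]
\end{lem}

\begin{proof}
We produce an eigenvalue of a Hecke operator from $x$, and then bound it from below. Let $W_0$ be
the Weyl group and $W_\lambda$ the stabilizer of $\lambda$.

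\emph{Step 1: $\rho(x)$ embeds in $\Ind(x)$.} Acting on $x$ by $W_\lambda$ changes neither the
hypotheses nor the conclusion. So we may assume $e(x_\alpha)\le0$ for the positive roots
orthogonal to $\lambda$. Then $x_\alpha\ne\nu$ for all $\alpha>0$. Take $w\in W_0$ of minimal
length with $|wx|$ antidominant. Then $\rho(x)$ is the Langlands subrepresentation of $\Ind(wx)$
containing the spherical vector. The standard operator $\Ind(wx)\to\Ind(x)$ is a product of rank one
operators, one for each $\alpha>0$ with $e(x_\alpha)>0$. Each is regular, and multiplies the
spherical vector by
\[ \frac{1-q^{-1}x_\alpha(\varpi)^{-1}}{1-x_\alpha(\varpi)^{-1}}\ne0 \]
\cite[\S3]{Ca}. Hence the product is injective on $\rho(x)$.

\emph{Step 2: an eigenvalue.} Let $I$ be the Iwahori subgroup fixing the alcove $\mathcal C$ on
which $0<\alpha<1$ for all $\alpha>0$. For $w$ in the extended affine Weyl group, let $T_w$ be
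$q^{-\ell(w)/2}$ times the operator of $IwI$ on $\rho(x)^I$. Unitarity gives $T_w^*=T_{w^{-1}}$. Put
\[ V=\{\phi\in\rho(x)^I:\ T_w\phi=q^{\ell(w)/2}\phi\ \text{ for all } w\in W_\lambda\}. \]
This finite dimensional space contains the spherical vector. For $t=\lambda(\varpi)$, the operators
$T_{t^{\pm1}}$ commute with the $T_w$, $w\in W_\lambda$, and so preserve $V$. The set $ItI$ is a
union of $q^{\ell(t)}$ cosets $utI$ with $u$ upper unipotent. Therefore
$(T_t\phi)(1)=x(t)\phi(1)$ for $\phi\in V\subset\Ind(x)$. It follows that $x(t)$ is an eigenvalue of
$T_t$ on $V$, and $\overline{x(t)}$ one of $T_{t^{-1}}$. One of $t^{\pm1}$ acts on the apartment as
the translation $t_\lambda$ by $\lambda$. So there is a unit vector $\phi\in V$ with
\[ T_{t_\lambda}\phi=\zeta\phi,\qquad |\zeta|=q^{-e(x_1)-\cdots-e(x_l)} . \]

\emph{Step 3: factoring $t_\lambda$.} The point $\lambda/2$ lies in the closure of $\mathcal C$.
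Its stabilizer $W_1$ in the affine Weyl group is a finite standard parabolic subgroup containing
$W_\lambda$. Let $w_0,w_1,w_\lambda$ be the longest elements of $W_0,W_1,W_\lambda$, and put
$h=\ell(w_\lambda)$. The alcoves $t_\lambda w_\lambda w_0\,\mathcal C$ and
$w_\lambda w_1\mathcal C$ coincide: on both, a positive root $\alpha$ takes values in $(1,2)$ if
$\langle\alpha,\lambda\rangle=2$, and in $(0,1)$ otherwise. Hence
\[ t_\lambda=(w_\lambda w_1)\,\varepsilon\,(w_0w_\lambda),\qquad \ell(\varepsilon)=0 . \]
The outer factors have lengths $\#\{\alpha:\langle\alpha,\lambda\rangle=2\}$ and
$\#\{\alpha:\langle\alpha,\lambda\rangle>0\}$, which add up to $\ell(t_\lambda)$. Thus
$T_{t_\lambda}=T_{w_\lambda}^{-1}T_{w_1}T_\varepsilon T_{w_0}T_{w_\lambda}^{-1}$. Since
$T_\varepsilon$ is unitary and $T_{w_\lambda}\phi=q^{h/2}\phi$, we get
\begin{equation}\label{norms}
|\zeta|\,q^h\,\|T_{w_1}^{-1}\phi\|=\|T_{w_0}\phi\| .
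\end{equation}

\emph{Step 4: the finite Hecke algebras.} Let $i\in\{0,1\}$. Springer's formula
\cite[Theorem 9.2.2]{GP} says that $T_{w_i}^2$ is central in the Hecke algebra of $W_i$. On the
simple module attached to an irreducible representation $E$ of $W_i$ it acts by $q^{c(E)}$, where
$c(E)$ is the scalar by which the sum of all reflections acts on $E$. In the module generated by
$\phi$, only constituents $E$ of $\C[W_i/W_\lambda]$ occur. Each point of $W_i/W_\lambda$ is fixed
by $h$ reflections. So the sum of all reflections acts on $\C[W_i/W_\lambda]$ as $h+\Gamma_i$, where
$\Gamma_i$ sums over the reflections that move the given point. Let $g_i$ be the least eigenvalue of
$\Gamma_i$. As $T_{w_i}$ is self-adjoint,
\[ \|T_{w_0}\phi\|^2\ge q^{h+g_0},\qquad \|T_{w_1}^{-1}\phi\|^2\le q^{-h-g_1}, \]
and (\ref{norms}) gives $|\zeta|^2\ge q^{g_0+g_1}$. It remains to show $g_0+g_1\ge-3l$.

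The linear part of $W_1$ is generated by the reflections in the roots with
$\langle\alpha,\lambda\rangle$ even. Identify $W_i/W_\lambda$ with the orbit of $\lambda$ under the
linear part of $W_i$. It lies in the set $\Omega$ of vectors in $\{0,\pm1\}^N$ with $l$ nonzero
entries. Define operators $X,Y,D$ on $\C[\Omega]$ by summing over the following moves:
\begin{itemize}
\item[$X$:] change the sign of one nonzero entry;
\item[$Y$:] change the signs of two nonzero entries;
\item[$D$:] erase one nonzero entry and put $\pm1$ in a position that was zero.
\end{itemize}
Then $\Gamma_1$ is the restriction of $Y$. Likewise $\Gamma_0$ is the restriction of $D+X+Y$ in the
odd case and of $D+Y$ in the even case. We have $X\le l$ and $Y=(X^2-l)/2\ge-l/2$. If $\partial$
sums over the ways of erasing one nonzero entry, then $l+X+D=\partial^*\partial\ge0$. Hence
$g_1\ge-l/2$ and $g_0\ge-5l/2$.
\end{proof}

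\subsection{Constant terms}
Fix a unitary cuspidal representation $\tau$ of $\GL(m,\A)$. Let $P_r$ be the standard parabolic
subgroup of $\G(n+rm)$ with Levi factor $\GL(m)^r\times\G(n)$. Let $I_r(s_1,\dots,s_r)$ be the space
of $K$-finite vectors induced from the cusp forms on the Levi factor that are isotypic of type
$\tau\nu^{s_1}\otimes\cdots\otimes\tau\nu^{s_r}\otimes\pi$. We identify these spaces for different
$s_i$ by flat sections. Since we use the whole isotypic space, multiplicity one plays no role.

Let $E(f,s)$ and $M(s)$ be the Eisenstein series and the intertwining operator for $I_1(s)$. More
generally, for a representation $\rho$ of $\G(n+rm,\A)$ in a space of automorphic forms, let
$E_\rho(f,s)$ and $M_\rho(s)$ be those for $\Ind(\tau\nu^s\otimes\rho)$. We use the notation
$M_\rho(s)$ for $\rho\subset I_1(0)$ as well. We recall four facts from the general theory
\cite{L1,MW2}.

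\begin{itemize}
\item[(E1)] A pole of $M(s)$ at a real point $s_0>0$ is simple. It can occur only if
$\tau\otimes\pi$ is isomorphic to its Weyl conjugate, and then $\tau\cong\w\tau\otimes\omega$
\cite[IV.3.11, IV.3.12]{MW2}.
\end{itemize}

In (E2)--(E4) assume that $\tau\otimes\pi$ is isomorphic to its Weyl conjugate. The relative Weyl
group of $P_r$ is the group of signed permutations of $s_1,\dots,s_r$, and its intertwining
operators act among the spaces $I_r(s_1,\dots,s_r)$. We write $A_i(s_i-s_{i+1})$ for the operator
that exchanges $s_i$ and $s_{i+1}$. The operator that changes the sign of $s_r$ is induced from
$M(s_r)$, and we give it the same name.

\begin{itemize}
\item[(E2)] These operators compose according to the group law, and $E(M(s)f,-s)=E(f,s)$
\cite[IV.1.10]{MW2}. The operator $A_i(s)$, which comes from $\GL(2m)$, is holomorphic for real
$s>1$ and has a simple pole at $s=1$ \cite{MW1}.
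\item[(E3)] If $\rho$ lies in the discrete spectrum, then $E_\rho(f,s)$ and $M_\rho(s)$ are
meromorphic, and holomorphic on $\Re(s)=0$ \cite[VI.2.1]{MW2}. This includes $E(f,s)$ and $M(s)$.
\end{itemize}

Say that an automorphic form on $\G(n+rm,\A)$ has \emph{type} $a=(a_1,\dots,a_r)$ if its only
nonzero cuspidal component is along $P_r$ and lies in $I_r(-a_1,\dots,-a_r)$. If all $a_i>0$, it is
square integrable modulo the center by Langlands' criterion \cite[I.4.11]{MW2}. For example, a
residue of $E(f,s)$ at $s_0>0$ has type $(s_0)$.

\begin{itemize}
\item[(E4)] Let $\rho$ consist of forms of type $a$. Let $f\in\Ind(\tau\nu^s\otimes\rho)$, with
constant term $f'\in I_{r+1}(s,-a)$. Then the only cuspidal component of $E_\rho(f,s)$ is its
constant term along $P_{r+1}$. This is the sum of $f'$ and the $2r+1$ terms obtained by applying to
$f'$, one after another,
\begin{equation}\label{list}
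A_1(s+a_1),\ \dots,\ A_r(s+a_r),\quad M(s),\quad A_r(s-a_r),\ \dots,\ A_1(s-a_1).
\end{equation}
The last term lies in $I_{r+1}(-s,-a)$ and is the constant term of $M_\rho(s)f$.
\end{itemize}
This is the usual constant term formula (\cite[II.1.7]{MW2}; see \cite[\S6]{BL} for non-cuspidal
data). The variable $s$ moves to the last position, changes sign, and moves back.

Define
\begin{gather*}
b(s)=L^T(1+s,\tau\times\w\pi)\,L^T(1+2s,\tau,R\otimes\omega^{-1}),\\
c(s)=\frac{L^T(s,\tau\times\w\pi)\,L^T(2s,\tau,R\otimes\omega^{-1})}{b(s)},\qquad
d(s)=\frac{L^T(s,\tau\times\w\tau)}{L^T(1+s,\tau\times\w\tau)} .
\end{gather*}
By (G2), $d(s)$ has a simple pole at $s=1$ and is finite and nonzero for real $s>1$.

\begin{lem}\label{order}
Restrict all operators to vectors that are unramified outside $T$.
\begin{itemize}
\item[(a)] At a pole of $c(s)$, the operator $M(s)$ has a pole of at least the same order.
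\item[(b)] Suppose $\tau\cong\w\tau\otimes\omega$. Let $\rho$ be irreducible and unramified outside
$T$. Assume that $\rho$ has type $a$ with all $a_i>0$, or that $\rho\subset I_1(0)$, in which case
put $a=(0)$. Then the same holds for $M_\rho(s)$ and the function
$c(s)\prod_i d(s-a_i)\,d(s+a_i)$.
\end{itemize}
\end{lem}

\begin{proof}
In (b) the Satake parameters of $\rho$ give
\[ L^T(s,\tau\times\w\rho)=L^T(s,\tau\times\w\pi)
\prod_iL^T(s-a_i,\tau\times\w\tau)\,L^T(s+a_i,\tau\times\w\tau). \]
So in both cases the Gindikin--Karpelevich formula expresses the operator as the stated function
times the tensor product of the local operators at $v\in T$. A local operator does not vanish at any
$s$. Indeed, on sections supported in the open Bruhat cell, its value at the identity is an integral
over a compact set, which can be made nonzero. At archimedean places the $K$-finite sections are
dense, so it does not vanish on them either.
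\end{proof}

\subsection{Poles to the right of $s=1$}

\begin{prop}\label{nopole}
Let $s_0>1$, and suppose that $c(s)$ has no zero on $(s_0,\infty)$. Then $c(s)$ is holomorphic
at $s_0$.
\end{prop}

\begin{proof}
Suppose not. We work with vectors unramified outside $T$. By Lemma \ref{order}, $M(s)$ has a pole at
$s_0$, so (E1)--(E4) apply. Since $M(s)$ is holomorphic for large $s$, we may increase $s_0$ by an
integer and assume that $M(s)$ has a pole at $s_0$ but none at $s_0+1,s_0+2,\dots$.

\emph{A chain of residues.} We claim that for every $r\ge1$ there is an irreducible representation
$\rho_r$ in the discrete spectrum of $\G(n+rm)$, unramified outside $T$, of type
\[ a=(s_0+r-1,\dots,s_0+1,s_0). \]
It suffices to find a nonzero form of this type that is unramified outside $T$. Such a form is square
integrable, and any irreducible summand of the representation it generates will do. For $r=1$ take a
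residue of $E(f,s)$ at $s_0$. Given $\rho_r$, consider $E_{\rho_r}(f,s)$ at $s=s_0+r$. All operators
in (\ref{list}) are holomorphic there except the last, which has a simple pole. So only the last term
in (E4) can have a pole. By Lemma \ref{order} it does have one for some $f$, because $d(s-a_1)$ has a
pole and none of the other factors vanishes. The residue of $E_{\rho_r}(f,s)$ is then a nonzero form
of type $(s_0+r,a)$. This proves the claim.

\emph{The local components.} Fix $v\notin T$ at which $\G(n)$ splits. After an unramified unitary
twist, $\pi_v$ and all the $\rho_{r,v}$ are representations of split special orthogonal groups. Write
$\pi_v=\rho(p_1,\dots,p_n)$ and let $y_1,\dots,y_m$ be the characters defining the corresponding twist
of $\tau_v$. The multiset $\{y_i\}$ is stable under inversion, since $\tau\cong\w\tau\otimes\omega$.
Number it so that $\beta=e(y_1)$ is the largest exponent. Then $|e(y_i)|\le\beta<1/2$ by (G3).

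Up to an outer automorphism, the unitary representation $\rho_{r,v}$ is $\rho(x)$, where $x$ has the
$N=n+rm$ entries
\[ p_1^{\pm1},\dots,p_n^{\pm1}\qquad\text{and}\qquad y_i\nu^{s_0+j}\quad(1\le i\le m,\ 0\le j<r). \]
Here the signs are chosen so that all exponents are $\ge0$. Put
\[ u=y_1\nu^{s_0-1},\qquad Z=\{u,\,u\nu,\,u\nu^2,\dots\}. \]
Every element of $Z$ has positive exponent, as $s_0>1$. Order the entries of $x$ so that
$x_1,\dots,x_l$ are exactly those that lie in $Z$.

We check the hypothesis of Lemma \ref{bound}. Suppose that $\langle\alpha,\lambda\rangle>0$ and
$x_\alpha=\nu$. Then $x_\alpha=x_i/x'$, where $i\le l$ and $x'$ is either some $x_j$ with $j>l$ or the
inverse of an entry. In both cases $x'\notin Z$. Hence $x_i=u$ and $x'=u\nu^{-1}$. Because $s_0>1$ and
$\beta<1/2$, their exponents satisfy
\[ -(s_0-\beta)<\beta+s_0-2<\beta+s_0-1<s_0-\beta . \]
But every entry $y_i\nu^{s_0+j}$ has exponent at least $s_0-\beta$. So $\alpha$ involves only the
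entries $p_i^{\pm1}$. This contradicts Lemma \ref{generic}, since $\pi_v$ is generic.

The entries $x_1,\dots,x_l$ include $u\nu,\dots,u\nu^r$. Lemma \ref{bound} therefore gives
\[ \frac{r(r+1)}2\le e(x_1)+\cdots+e(x_l)\le\frac{3(n+rm)}2 , \]
which is false for large $r$.
\end{proof}

\subsection{The pole at $s=1$}

\begin{prop}\label{sign}
Suppose that $c(s)$ has a pole at $s=1$ for every sufficiently large $T$. Then
\begin{itemize}
\item[(a)] $M(0)=-1$ on $I_1(0)$;
\item[(b)] $b(s)$ has odd order at $s=0$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{order} and (E1), $M(s)$ has a simple pole at $s=1$, and (E2)--(E4) apply. Write
$A=A_1$, and let $M_{-1}$ and $A_{-1}$ be the residues of $M(s)$ and $A(s)$ at $s=1$.

Let $\rho$ be the space of all residues of $E(f,s)$ at $s=1$. It has type $(1)$, and its constant
terms fill up $M_{-1}I_1(1)$. As $f$ runs through $\Ind(\tau\otimes\rho)$, its constant term $f'$
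therefore runs through $M_{-1}I_2(0,1)$. By (E4) the constant term of $E_\rho(f,s)$ is
\[ f'+A(s+1)f'+M(s)A(s+1)f'+(M_\rho(s)f)' . \]
By (E3) this sum is holomorphic at $s=0$, and so are its first and last terms. The two middle terms
lie in $I_2(-1,s)$ and $I_2(-1,-s)$, and have at most simple poles at $s=0$. Their residues must
cancel, that is,
\begin{equation}\label{cancel}
(1+M(0))\,A_{-1}M_{-1}=0\qquad\text{on } I_2(0,1).
\end{equation}

Now $M(0)$ is an involution of the unitary admissible representation $I_1(0)$. If it is not $-1$, it
is $+1$ on some irreducible subrepresentation $\rho'$. The operator $M_{\rho'}(s)$ is the restriction
to $\Ind(\tau\nu^s\otimes\rho')$ of
\[ A(s)M(s)A(s):\ I_2(s,0)\to I_2(0,s)\to I_2(0,-s)\to I_2(-s,0). \]
This product commutes with $M(0)$ by (E2), since the sign changes of $s_1$ and $s_2$ commute. On
$\Ind(\tau\nu\otimes\rho')$ we thus have, by (\ref{cancel}),
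\[ 2A_{-1}M_{-1}A_{-1}=(1+M(0))\,A_{-1}M_{-1}A_{-1}=0 . \]
So $M_{\rho'}(s)$ has a pole of order at most $2$ at $s=1$. However, $c(s)d(s)^2$ has a pole of order
at least $3$. Taking $T$ so large that $\rho'$ is unramified outside $T$, we contradict Lemma
\ref{order}. This proves (a).

For (b), choose a generic character of the maximal unipotent subgroup of $\G(n+m)$ compatible with one
for which $\tau\otimes\pi$ is globally generic. For $f$ unramified outside $T$, the Whittaker
coefficient of $E(f,s)$ at the identity is $J(f,s)/b(s)$. Here $J(f,s)$ comes from the Jacquet
integrals at the places of $T$. It is linear in $f$ and entire in $s$, and $J(\cdot,0)\ne0$
(\cite{Sh1}, \cite[Chapters 3 and 7]{Sh7}). The functional equation in (E2) gives
\[ J(M(s)f,-s)=\frac{b(-s)}{b(s)}\,J(f,s). \]
Choose $f$ with $J(f,0)\ne0$ and let $s\to0$. By (a), $b(-s)/b(s)$ tends to $-1$. This is (b).
\end{proof}

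\section{The Transferred Representation}

\subsection{The isobaric summands}

\begin{thm}\label{image}
In Theorem \ref{weak} all $z_i$ are $0$, and the $\sigma_i$ are pairwise inequivalent. For each $i$
we have $\sigma_i\cong\w\sigma_i\otimes\omega$, and $L^T(s,\sigma_i,R'\otimes\omega^{-1})$ has a pole
at $s=1$.
\end{thm}

\begin{proof}
By (\ref{det}) the character $\prod\omega_{\sigma_i}\nu^{n_iz_i}=\omega^n\mu$ is unitary, so
$\sum n_iz_i=0$. Choose any $i$ for which $z=z_i$ is maximal, so that $z\ge0$, and put
$\tau=\sigma_i$. For all sufficiently large $T$,
\[ L^T(s,\tau\times\w\pi)=\prod_jL^T(s-z_j,\tau\times\w\sigma_j). \]
By (G2) this function is finite and nonzero for real $s>1+z$. At $s=1+z$ it has a pole, whose order
is the number of $j$ with $\sigma_j\cong\tau$ and $z_j=z$. By (G4) the same two statements hold for
$c(s)$.

Proposition \ref{nopole} now forces $z=0$. Hence all $z_j$ vanish, and $i$ was arbitrary. By Lemma
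\ref{order} and (E1), the pole at $s=1$ is simple and $\tau\cong\w\tau\otimes\omega$. In particular
$\tau$ occurs only once among the $\sigma_j$.

The first factor of $b(s)$ has a simple pole at $s=0$. By Proposition \ref{sign}(b), the order of
$L^T(s,\tau,R\otimes\omega^{-1})$ at $s=1$ is therefore even. The two functions in (G4) do not vanish
at $s=1$, and their product $L^T(s,\tau\times\w\tau)$ has a simple pole. So one of them is regular and
the other has a simple pole. By parity, the pole belongs to $R'$.
\end{proof}

\subsection{The image of the transfer}
For the last assertion of the main theorem, and only there, we use descent.

\begin{thm}[Hundley--Sayag, Ginzburg--Rallis--Soudry]\label{descent}
Let $\omega$ be a unitary id\`ele class character. Let $\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_t$ be a
representation of $\GL(2n,\A)$, with the $\Pi_i$ unitary, cuspidal and pairwise inequivalent. Assume
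that every $L^T(s,\Pi_i,R'\otimes\omega^{-1})$ has a pole at $s=1$ and, in the even case, that
$\omega_\Pi=\omega^n\mu$. Then $\Pi$ is a weak transfer of a globally generic cuspidal representation
of $\G(n,\A)$ with central character $\omega$.
\end{thm}

The two main theorems of \cite{HS} cover the odd case, and the even case when $\omega$ is not a
square. They assume that the ranks $n_i$ of the $\Pi_i$ are even. This is automatic, by \cite{JS2} in
the odd case and by $\omega^{n_i}=\omega_{\Pi_i}^2$ in the even case. In the even case with
$\omega=\kappa^2$, one descends $\Pi\otimes\kappa^{-1}$ to the quasi-split $\SO(2n)$ by \cite{GRS},
pulls back to $\G(n)$, and twists by $\kappa$.

\begin{thm}\label{main}
Let $\pi$ be an irreducible, unitary, globally generic, cuspidal representation of $\G(n,\A)$ with
central character $\omega$. Then $\pi$ has a transfer $\Pi$ to $\GL(2n,\A)$, and every weak transfer
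of $\pi$ is isomorphic to $\Pi$. We have
\[ \Pi\cong\w\Pi\otimes\omega,\qquad \omega_\Pi=\omega^n\mu,\qquad
\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_t , \]
where the $\Pi_i$ are pairwise inequivalent unitary cuspidal representations of $\GL(n_i,\A)$ and
$\sum n_i=2n$. In the odd case each $L^T(s,\Pi_i,\wedge^2\otimes\omega^{-1})$ has a pole at $s=1$, and
$n_i>1$. In the even case each $L^T(s,\Pi_i,\sym^2\otimes\omega^{-1})$ has a pole at $s=1$.

Conversely, every $\Pi$ with these properties is the transfer of such a $\pi$.
\end{thm}

\begin{proof}
Choose $S$ and the $\sigma_i$ as in Theorem \ref{weak}, and put
$\Pi=\sigma_1\boxplus\cdots\boxplus\sigma_t$. By Theorem \ref{image} and (G1), the representation
(\ref{big}) is irreducible and equals $\Pi\boxplus\chi_1\boxplus\chi_2$. Cancelling
$\chi_{1,v}\oplus\chi_{2,v}$ shows that $\Pi_v$ has parameter $\Phi_v$ for all $v\notin S$, including
the archimedean places.

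Any weak transfer has cuspidal support $\{\sigma_i\}$, and so is isomorphic to $\Pi$, by (G1). In
particular $\Pi$ does not depend on $S$. Since $S$ can avoid any given $v\notin S_0$, $\Pi$ is a
transfer. Its central character is given by (\ref{det}), and the other properties by Theorem
\ref{image}. In the odd case $n_i>1$ because the exterior square $L$-function of a character is $1$.

Conversely, a representation $\Pi$ with these properties is a weak transfer of some $\pi$ by Theorem
\ref{descent}. By the uniqueness just proved, it is the transfer of $\pi$.
\end{proof}

\begin{rem}\label{corrections}
Theorem \ref{main} departs from the wording of \cite[Theorem 5.16]{AS2} in three places.

(i) The $L$-functions are twisted by $\omega^{-1}$ rather than $\omega$, in agreement with
\cite[Theorem 5.11]{AS2}.

(ii) The condition $n_i>1$ is stated there in the even case too, where it is false. The split group
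$\GSpin(4)$ consists of the pairs in $\GL(2)\times\GL(2)$ with equal determinants. Let $\sigma$ be a
non-dihedral unitary cuspidal representation of $\GL(2,\A)$. The restriction of
$\sigma\otimes\w\sigma$ has a globally generic cuspidal constituent, and its transfer is
$\mathrm{Ad}(\sigma)\boxplus1$.

(iii) The split torus $\GSpin(2)$ must be excluded, since its trivial character transfers to
$1\boxplus1$. For the non-split torus $\operatorname{Res}_{K/k}\GL(1)$ the theorem is true and
classical. The transfer is automorphic induction, whose image consists of the $\Pi$ with
$\Pi\cong\Pi\otimes\mu$ \cite{LL}, and $L^T(s,\Pi,\wedge^2\otimes\omega^{-1})=L^T(s,\mu)$ has no pole.

As in \cite{AS2}, $\pi$ is taken to be unitary. This can always be arranged by a twist.
\end{rem}

\section{An Application}

In \cite{AS2,ACS} the poles of $L^T(s,\tau\times\w\pi)$ are located by an integral representation, and
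the image of the transfer is deduced from this. Here the order is reversed.

\begin{cor}
Let $\tau$ be a unitary cuspidal representation of $\GL(m,\A)$, for any $m\ge1$. Then
$L^T(s,\tau\times\w\pi)$ is holomorphic and nonzero for $\Re(s)>1$. It has a pole at $s=1$ exactly
when $\tau$ is one of the $\Pi_i$. In that case the pole is simple, and
$L^T(s,\tau,R'\otimes\omega^{-1})$ has a pole at $s=1$.
\end{cor}

\begin{proof}
By Theorem \ref{main} the function equals $\prod_iL^T(s,\tau\times\w\Pi_i)$. Now apply (G2).
\end{proof}

\end{document}
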